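\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\card}{card}

\begin{document}
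\title{Gauss-Kuzmin Theorem for generic and periodic Klein sails in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two results on the faces of Klein's multidimensional continued fractions in $\R^n$. First, the frequencies of the different types of faces in a generic sail have a finite sum, so that they define a probability distribution. This question was left open by Kontsevich and Suhov and raised again by Karpenkov, and the answer was known only for $n\leq3$. Second, we answer Arnold's question on periodic sails. For almost all totally real integer matrices in a large ball, each sail of the matrix follows the generic distribution over its full period, and its number of faces is asymptotically proportional to its regulator. For the statistics of vertices, the number of exceptional matrices is bounded with a power saving.
\end{abstract}

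\selectlanguage{french}
\begin{abstract}
Nous démontrons deux résultats sur les faces des voiles de Klein dans $\R^n$. D'une part, la somme des fréquences des différents types de faces d'une voile générique est finie, ce qui n'était connu que pour $n\leq3$. D'autre part, en réponse à une question d'Arnold, nous montrons que les voiles périodiques de presque toutes les matrices entières totalement réelles d'une grande boule suivent la loi générique.
\end{abstract}
\selectlanguage{english}

\noindent\textit{Keywords --} Klein sails, Gauss-Kuzmin statistics, compact orbits, diagonal group\\
\textit{Mots-Clés --} voiles de Klein, statistique de Gauss-Kuzmin, orbites compactes, groupe diagonal\\
\textit{MSC-2020 --} 11J70, 11K50, 11H06, 37A17

\section{Introduction}

In 1928, Rodion Kuzmin confirmed a prediction of Gauss on the distribution of partial quotients. In its almost sure form, the Gauss-Kuzmin law states that for almost all real numbers $[a_0;a_1,a_2,\dots]$,
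\[
\lim_{N\to\infty}\frac1N\card\{1\leq i\leq N:a_i=k\}=\frac1{\ln2}\ln\Big(1+\frac1{k(k+2)}\Big).
\]
In 1895, Felix Klein had proposed a geometric continued fraction in any dimension. The \emph{sail} of a simplicial cone $C\subset\R^n$ is the boundary of the convex hull of the nonzero integer points of $C$. When $n=2$, the integer lengths of its edges are partial quotients.

From 1989 on, Vladimir Arnold asked for the counterpart of the Gauss-Kuzmin law for the faces of sails. He asked it for generic cones, and also for the periodic sails attached to the integer matrices of a large ball (see \cite[Problem 1993-11]{Ar00}, \cite{Ar98,Ar02} and the account in \cite{Ka06}). Kontsevich and Suhov \cite{KS} proved that each type of facet has a density in almost every sail. They left open whether these densities have a finite sum, which is needed in order to speak of the \emph{proportion} of faces of a given type. Karpenkov stated this again in \cite[Problems 16 and 17]{Ka17}, and Aggarwal and Andritsch \cite{AA} recently proved finiteness for $n=3$.

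Our purpose is to prove finiteness, and to answer the question on periodic sails, in every dimension.

Fix integers $n\geq2$ and $r\geq0$. The \emph{type} of a face $F$ is the $\GL_n(\Z)$-class of the configuration formed by $F$ and the faces within $r$ steps of $F$. For $r=0$ it is the usual integer-linear type. Let $\cT$ be the countable set of the types that occur in the sails of irrational cones, and let $\cT_k$ be the set of types of $k$-dimensional faces. (See Section \ref{sec:faces} for precise definitions.) For $\cE\subset\cT$, let $N_\cE(C,R)$ be the number of faces of the sail of $C$ that have their type in $\cE$ and lie in the ball of radius $R$.

\begin{Theorem}\label{thm:generic}
There exists a \emph{finite} measure $c$ on $\cT$, positive on each type, with the following properties.

1. For almost all simplicial cones $C\subset\R^n$ and all $\cE\subset\cT$,
\[
\lim_{R\to\infty}\frac{N_\cE(C,R)}{(\ln R)^{n-1}}=\frac{n^{n-1}}{(n-1)!}\,c(\cE).
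\]

2. The types of faces with at least $k$ vertices have measure $O(\exp(-\beta k^{1/n}))$ for some $\beta>0$.

3. The sum of the M\"obius frequencies of all integer-linear types of facets is finite.
\end{Theorem}

Let $\cM$ denote either $\SL_n(\Z)$ or $\M_n(\Z)$, and put $\omega=n^2-n$ in the first case and $\omega=n^2$ in the second. Let $\cA(T)$ be the set of $\gamma\in\cM$ of norm at most $T$ whose characteristic polynomial is irreducible and has only real roots. We have $\card\cA(T)\asymp T^\omega$ (Lemma \ref{lem:separated}).

The invariant hyperplanes of $\gamma\in\cA(T)$ cut $\R^n$ into $2^n$ cones. The sail of such a cone $C$ is periodic under a group of units $\Xi(C)\simeq\Z^{n-1}$. Let $\Reg(C)$ be the regulator of this group and let $N_\tau(C)$ be the number of faces of type $\tau$ modulo $\Xi(C)$. Put
\[
\cD(C)=\sum_{\tau\in\cT}\Big|\frac{N_\tau(C)}{\Reg(C)}-c(\tau)\Big|,\qquad
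\cD_0(C)=\sum_{\tau\in\cT_0}\Big|\frac{N_\tau(C)}{\Reg(C)}-c(\tau)\Big|.
\]

\begin{Theorem}\label{thm:periodic}
Let $\eps>0$.

1. The number of $\gamma\in\cA(T)$ having a cone $C$ with $\cD(C)>\eps$ is
\[
O\Big(T^\omega\exp\big(-(\ln T)^{1/(2n^2+5)}\big)\Big).
\]

2. There exists $\delta>0$ such that the number of $\gamma\in\cA(T)$ having a cone $C$ with $\cD_0(C)>\eps$ is $O(T^{\omega-\delta})$.
\end{Theorem}

So, for almost all matrices, the proportion of type $\tau$ among the $k$-dimensional faces of a period is close to the generic value $c(\tau)/c(\cT_k)$. In particular the mean of this proportion over the ball $\cA(T)$ converges to the generic value. The choice of the norm is irrelevant. Since $c$ is positive on each type, every finite piece of an irrational sail appears in almost all periodic sails. For example, Karpenkov conjectures that each periodic sail in $\R^3$ has a triangle, a face at integer distance $1$ from the origin and a face at a larger distance \cite[Conjecture 12]{Ka17}. Such faces occur in generic sails \cite{Ka06,AA}, so the conjecture holds for almost all matrices.

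When $n=2$, the statistics of periodic continued fractions have been studied by many authors; see \cite{Po,Us} for averages and \cite{Pa} for Arnold's question on the ball of $\SL_2(\Z)$. When $n=3$, Aggarwal and Andritsch \cite{AA} obtain the density of each facet type on average over the sails of a cubic order, by means of the equidistribution theorem of \cite{ELMV}. For rational cones, Illarionov found the mean numbers of faces when $n=3$ \cite{Il20}, and the mean number of facets of a fixed type with an interior integer point for all $n$ \cite{Il18}. To our knowledge, Theorem \ref{thm:periodic} is new for all $n\geq3$, and the finiteness in Theorem \ref{thm:generic} is new for all $n\geq4$.

As in \cite{KS,AA}, the faces are the visits of an orbit of the diagonal group to a transversal in the space of lattices. To prove that the induced measure is finite, we bound the number of visits in a bounded window, as Cheung and Chevallier \cite{CC} do for the transversal of best approximations. Here no uniform bound is needed. Locating a face by the barycenter of its vertices gives a bound by a power of the logarithm of the height of the lattice (Lemma \ref{lem:visits}), and no classification of faces is used.

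Periodic sails correspond to compact orbits, which form a null set. Dang and Li \cite{DL} proved that the volume-weighted sum of the compact orbits with a period of bounded size equidistributes. We need to control individual orbits, counted by matrices, against an unbounded function. The tool is a general result, Theorem \ref{thm:transfer}: a set of small Haar measure can carry a large part of the compact orbit of only a few matrices. We combine it with a large deviation estimate. This combination is the principle of Linnik's ergodic method, as presented in \cite{EMV,Kh}.

{\bf Overview of the paper.} Section 2 fixes the notation and Section 3 contains the facts we need on sails. The transversal and its induced measure are the subject of Section 4. Section 5 contains the proof of Theorem \ref{thm:generic} and the large deviation estimate. Theorems \ref{thm:transfer} and \ref{thm:periodic} are proved in Section 6. Some questions are listed in Section 7.

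{\bf Historical Note:} The remark that a dyadic box contains at most one vertex comes from integer programming, where it was used by Hayes and Larman \cite{HL} and by Cook, Hartmann, Kannan and McDiarmid \cite{CHKM}.

\section{Notation}

\subsection{Vectors and matrices}

We write $|x|$ for the sup norm on $\R^n$ and $\|h\|$ for the associated operator norm. Let $\mathcal O=\,]0,\infty[^n$. A linear form is \emph{positive} if all its coefficients are positive. Implied constants may depend on $n$, on $r$, and on a fixed $\eps$ or a fixed test function. The parameter $T$ is always assumed to be large enough.

Let $G=\SL_n(\R)$ and $\Gamma=\SL_n(\Z)$. The space $\mathfrak a=\{t\in\R^n:\sum t_i=0\}$ carries the measure $dt=dt_1\cdots dt_{n-1}$. Put $a(t)=\diag(e^{t_1},\dots,e^{t_n})$ and $A=a(\mathfrak a)$. For $0<\rho\leq1/2$, let
\[
B_\rho=\{u\in G:\|u-I\|\leq\rho,\ \|u^{-1}-I\|\leq\rho\}.
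\]

\subsection{Lattices}

Let $\cL=G/\Gamma$ be the space of unimodular lattices, $\mu$ its invariant probability measure, and $m$ the Haar measure of $G$ that induces $\mu$. We have $m(B_\rho)\asymp\rho^{n^2-1}$.

The \emph{height} $H(\Lambda)\geq1$ is the inverse of the norm of a shortest nonzero vector of $\Lambda$. It satisfies $H(g\Lambda)\leq\|g^{-1}\|H(\Lambda)$, and by Siegel's formula,
\begin{equation}\label{eq:siegel}
\mu(H>x)\ll x^{-n}.
\end{equation}
By Minkowski's second theorem, $\Lambda$ has a basis of vectors of norm $\ll H(\Lambda)^{n-1}$. Hence $\Lambda\cap\mathcal O$ contains a point of norm $\ll H(\Lambda)^{n-1}$. Moreover $u\mapsto u\Lambda$ is one to one on $B_\rho$ when $\rho H(\Lambda)^n$ is less than a suitable constant.

We use the exponential mixing of the action of $G$ (see \cite[Section 3]{KM}). There exist $\kappa_0\in\,]0,1]$ and an integer $d$ such that, for $g\in G$ and smooth functions $f_1,f_2$ on $\cL$,
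\begin{equation}\label{eq:mixing}
\Big|\int f_1(g\Lambda)f_2(\Lambda)\,d\mu-\mu(f_1)\mu(f_2)\Big|\ll\|g\|^{-\kappa_0}\mathcal S(f_1)\mathcal S(f_2).
\end{equation}
Here $\mathcal S(f)$ is the sum of the $L^2$ norms of the derivatives of $f$ of order at most $d$ along a basis of the Lie algebra. In particular, every nontrivial one-parameter subgroup of $A$ is ergodic.

\section{Sails}

\subsection{Faces and types}\label{sec:faces}

Every open simplicial cone is of the form $C=g^{-1}\mathcal O$ with $g\in G$, and $g$ sends the pair $(C,\Z^n)$ to $(\mathcal O,g\Z^n)$. So we fix the cone $\mathcal O$ and let the lattice vary.

A \emph{face} of $\Lambda\in\cL$ is the convex hull of the finite set of points of $\Lambda\cap\mathcal O$ at which some positive form attains its minimum. A \emph{vertex} of $\Lambda$ is a vertex of a face. Two properties follow from this definition.
\begin{itemize}
\item A vertex is not the midpoint of two distinct points of $\Lambda\cap\mathcal O$.
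\item A face is the convex hull of the points of $\Lambda\cap\mathcal O$ in its affine hull. Hence it is determined by at most $n$ of its vertices.
\end{itemize}

The lattice $\Lambda$, and the corresponding cone, are \emph{irrational} if neither $\Lambda$ nor its dual lattice has a nonzero vector with a zero coordinate. The set $\cL^\circ$ of irrational lattices is $A$-invariant and has full measure. The next lemma shows that for such lattices our faces are the usual faces of the sail.

\begin{lemma}\label{lem:positive}
Let $\Lambda\in\cL^\circ$ and let $\ell$ be a linear form with nonnegative coefficients such that $\inf_{\Lambda\cap\mathcal O}\ell>0$. Then $\ell$ is positive.
\end{lemma}

\begin{proof}
Suppose $\ell(e_i)=0$. No nonzero dual vector is orthogonal to $e_i$, so the half-line $\R_{>0}e_i$ is dense in $\R^n/\Lambda$ by Kronecker's theorem. Thus for each $\eps>0$, some cube $]0,\eps[^n+se_i$ with $s>0$ contains a point of $\Lambda$. At this point $\ell=O(\eps)$, a contradiction.
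\end{proof}

For a face $F$, let $\mathcal N_r(F)$ be the set of faces $F'$ for which there is a chain of faces $F=F_0,\dots,F_r=F'$ with $F_{i-1}\cap F_i\neq\emptyset$. The \emph{type} $\tau(F)$ is the class of $(\Lambda,F,\mathcal N_r(F))$ modulo linear isomorphisms. When $\Lambda\in\cL^\circ$, the set $\mathcal N_r(F)$ is finite by the next lemma, so $\cT$ is countable.

\subsection{Perturbation of a sail}

\begin{lemma}\label{lem:stable}
Let $\Lambda\in\cL^\circ$ and let $Q\subset\mathcal O$ be compact. Only finitely many faces of $\Lambda$ meet $Q$. For $g\in G$ close enough to $I$, their images under $g$ are exactly the faces of $g\Lambda$ that meet $gQ$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be a compact set of positive forms and let $b>0$. For $g$ close to $I$ and all $\ell\in\mathcal K$, the form $\ell\circ g^{-1}$ is positive and
\begin{equation}\label{eq:same}
\{v\in\Lambda\cap g^{-1}\mathcal O:\ell(v)\leq b\}=\{v\in\Lambda\cap\mathcal O:\ell(v)\leq b\}.
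\end{equation}
Indeed, both sets lie in a fixed bounded set, which contains finitely many nonzero points of $\Lambda$, none of them on the boundary of $\mathcal O$. So if $F$ is a given face of $\Lambda$, then $gF$ is a face of $g\Lambda$ for $g$ close to $I$.

Now let $g_j\to I$, and let $g_jF_j$ be a face of $g_j\Lambda$ such that $F_j$ contains a point $x_j\in Q$. Then $F_j$ is the convex hull of the minimizers on $\Lambda\cap g_j^{-1}\mathcal O$ of a form $\ell_j$ of norm $1$, with $\ell_j\circ g_j^{-1}$ positive. Pass to a subsequence along which $\ell_j\to\ell$ and $x_j\to x$. The form $\ell$ is nonzero and has nonnegative coefficients. Each $v\in\Lambda\cap\mathcal O$ lies in $g_j^{-1}\mathcal O$ for large $j$, hence $\ell(v)\geq\ell(x)>0$. By Lemma \ref{lem:positive}, $\ell$ is positive. Therefore (\ref{eq:same}) applies to the $\ell_j$. It shows that for large $j$, $F_j$ is a face of $\Lambda$ contained in a fixed bounded set.

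With $g_j=I$, this proves the finiteness. The general case then proves the second assertion.
\end{proof}

\subsection{Periodic sails}\label{sec:periodic}

Let $\gamma\in\cA(T)$. The cones of $\gamma$ are the $C=g^{-1}\mathcal O$, where $g\in G$ is such that $D=g\gamma g^{-1}$ is diagonal. We call $Y=Ag\Z^n$ an \emph{orbit of $\gamma$}. We have $\|D\|\leq T$, and $D\Lambda\subset\Lambda$ for all $\Lambda\in Y$.

The integer matrices commuting with $\gamma$ form an order in a totally real field of degree $n$. Its group of totally positive units is $\Xi(C)=\Gamma\cap g^{-1}Ag$. By Dirichlet's unit theorem $Y$ is compact. Let $\vol_Y$ be the measure induced on $Y$ by $dt$. Its total mass is $\Reg(C)$, and we put $\mu_Y=\vol_Y/\Reg(C)$.

Let $v$ be a nonzero vector of $\Lambda\in Y$. By irreducibility, the lattice vectors $v,Dv,\dots,D^{n-1}v$ are independent. Hence $v$ has no zero coordinate, and $1\leq n!\,|v|^nT^{n(n-1)/2}$. The dual lattice is also mapped into itself by $D$. Therefore
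\begin{equation}\label{eq:heightY}
Y\subset\cL^\circ\qquad\text{and}\qquad\ln H\ll\ln T\ \text{ on }Y.
\end{equation}

\section{The transversal $S$}

\subsection{Definition of $S$}

Let $b(F)$ be the barycenter of the vertices of a face $F$. The \emph{position} of $F$ is the unique $\pos(F)\in\mathfrak a$ such that $a(-\pos(F))b(F)$ has equal coordinates. The group $A$ preserves $\mathcal O$, hence it maps faces to faces, it preserves types, and
\[
\pos(a(t)F)=\pos(F)+t.
\]
The transversal $S$ is the set of $\Lambda\in\cL^\circ$ that have a face of position $0$. Thus $a(-t)\Lambda\in S$ exactly when $t$ is the position of a face of $\Lambda$.

Fix a continuous function $\phi\geq0$ on $\mathfrak a$, supported in $\{|t|\leq1\}$, with $\phi(0)>0$ and integral $1$. For $\cE\subset\cT$ and $\Lambda\in\cL^\circ$, we count the visits to $S$ with the function
\[
\Phi_\cE(\Lambda)=\sum_{F:\ \tau(F)\in\cE}\phi(\pos(F)).
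\]
If $Y$ is the orbit attached to a cone $C$ of $\gamma\in\cA(T)$, unfolding the integral over $Y$ gives
\begin{equation}\label{eq:period}
\mu_Y(\Phi_\cE)=\frac1{\Reg(C)}\sum_{\tau\in\cE}N_\tau(C).
\end{equation}

\subsection{Number of visits}

\begin{lemma}\label{lem:visits}
Let $\Lambda\in\cL^\circ$ and $H=H(\Lambda)$.

1. For $R\geq1$, the box $]0,R]^n$ contains $\ll\ln^n(2RH)$ vertices.

2. A face $F$ with $|\pos(F)|\leq1$ has $\ll\ln^n(2H)$ vertices, all of norm $\ll H^n$, and every coordinate of $b(F)$ is $\gg1/H$.

3. $\Phi_\cT(\Lambda)\ll\ln^{n^2}(2H)$ and $\Phi_{\cT_0}(\Lambda)\ll1$.
\end{lemma}

\begin{proof}
1. If $v$ is a vertex and $w\neq v$ is in $\Lambda\cap\mathcal O$, then
\begin{equation}\label{eq:reflect}
w_i\geq2v_i\quad\text{for some }i.
\end{equation}
Otherwise $v$ would be the midpoint of the points $w$ and $2v-w$ of $\Lambda\cap\mathcal O$. So each dyadic box $\prod_i[2^{j_i},2^{j_i+1}[$ contains at most one vertex.

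It remains to show that, for each $i$, the integer $\lfloor\log_2v_i\rfloor$ takes $\ll\ln(2RH)$ values on $\Lambda\,\cap\,]0,R]^n$. Take $k$ points at which these values are distinct and of the same parity. Their $i$-th coordinates have successive ratios greater than $2$, so their $2^k$ subset sums are distinct. These sums are lattice points of $[0,kR]^n$, at mutual distances at least $1/H$. Hence $2^k\leq(1+kRH)^n$, and $k\ll\ln(2RH)$.

2. The ratios of the coordinates of $b=b(F)$ are at most $e^2$. The sum of the coordinates is at least $1/H$ at each vertex, hence also at $b$. This gives the lower bound.

Choose $w\in\Lambda\cap\mathcal O$ with $|w|\ll H^{n-1}$. Some positive form satisfies $\ell(b)\leq\ell(w)$, so $b_i\leq w_i$ for some $i$. Thus $|b|\ll H^{n-1}$. Let $k$ be the number of vertices of $F$. They have positive coordinates and their sum is $kb$, so each has norm at most $k|b|$. By 1, $k\ll\ln^n(2kH)$. Therefore $k\ll\ln^n(2H)$ and $k|b|\ll H^n$.

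3. By 1 and 2, the faces that contribute to $\Phi_\cT(\Lambda)$ have their vertices in a common set of $\ll\ln^n(2H)$ points. Each of these faces is determined by at most $n$ vertices, which gives the first bound.

If $v$ and $w$ are two vertices that contribute to $\Phi_{\cT_0}(\Lambda)$, then (\ref{eq:reflect}) gives $|w|\geq2e^{-2}|v|$, and conversely. So all these vertices lie in a bounded number of dyadic boxes.
\end{proof}

\begin{lemma}\label{lem:continuous}
For each $\cE\subset\cT$, the function $\Phi_\cE$ is continuous on $\cL^\circ$.
\end{lemma}

\begin{proof}
Let $\Lambda\in\cL^\circ$. For $g$ near $I$, Lemma \ref{lem:visits} shows that the faces contributing to $\Phi_\cE(g\Lambda)$ have their barycenter in a fixed compact subset of $\mathcal O$. Let $Q_1\subset\mathcal O$ be a compact neighborhood of this set. Let $F_1,\dots,F_k$ be the faces of $\Lambda$ that meet $Q_1$, and let $Q$ be the union of $Q_1$ and of the faces in the $\mathcal N_r(F_i)$. Apply Lemma \ref{lem:stable} to $Q$. For $g$ near $I$, the contributing faces are among the $gF_i$, and $\tau(gF_i)=\tau(F_i)$. Finally, $\pos(gF_i)$ is continuous in $g$.
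\end{proof}

\subsection{Finiteness of the induced measure}

The measure induced on $S$ gives to the visits of type in $\cE$ the mass
\[
c(\cE)=\int\Phi_\cE\,d\mu.
\]

\begin{proposition}\label{prop:finite}
The measure $c$ is finite and positive on each type. It satisfies assertion 2 of Theorem \ref{thm:generic}, and assertion 3 holds.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:visits}, $\Phi_\cT\ll H$, which is integrable by (\ref{eq:siegel}). Each type $\tau$ occurs with position $0$ in some irrational lattice. By Lemma \ref{lem:continuous}, $\Phi_\tau>0$ on a neighborhood of this lattice in $\cL^\circ$, so $c(\tau)>0$.

If $\cE$ is the set of types of faces with at least $k$ vertices, then $\Phi_\cE$ vanishes unless $\ln(2H)\geq\beta k^{1/n}$, for some constant $\beta>0$. By (\ref{eq:siegel}), the integral of $H$ over this set is $\ll\exp(-\beta k^{1/n})$.

Take $r=0$ and let $F$ be a facet of type $\tau$ with vertices in $\Z^n$. Write $\cL=\tilde G/\GL_n(\Z)$, where $\tilde G=\{\det=\pm1\}$. The quotient $A\backslash\tilde G$ is the space of cones with ordered edges, and its invariant measure is the M\"obius measure. The M\"obius frequency of $F$ is, up to normalization, the measure of the set of cones whose sail has the face $F$ \cite{Ka06}. Let $\sigma(F)$ be the order of the stabilizer of $F$ in $\GL_n(\Z)$. Unfolding gives
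\[
c(\tau)=\frac1{\sigma(F)}\int_{\tilde G}1_{\{gF\text{ is a face of }g\Z^n\}}\,\phi(\pos(gF))\,dg.
\]
Since $\phi$ has integral $1$, the last integral is a constant multiple of the M\"obius frequency. The stabilizer is finite because $F$ spans $\R^n$, and the orders of the finite subgroups of $\GL_n(\Z)$ are bounded. So the sum of the M\"obius frequencies is $\ll c(\cT)$.
\end{proof}

\section{Almost sure convergence in the space of lattices}

\subsection{Proof of Theorem \ref{thm:generic}}

Only assertion 1 remains. The simplex $\Delta=\{t\in\mathfrak a:\max t_i\leq1\}$ has volume $n^{n-1}/(n-1)!$. Fix $\cE$. By the pointwise ergodic theorem along the dilates of a convex body (see \cite{Te}), for almost all $\Lambda$,
\[
\lim_{L\to\infty}\frac1{L^{n-1}}\int_{L\Delta}\Phi_\cE(a(-t)\Lambda)\,dt=\vol(\Delta)\,c(\cE).
\]
The integral lies between the numbers of faces of type in $\cE$ with position in $(L-1)\Delta$ and in $(L+1)\Delta$. So the number of such faces with position in $L\Delta$, divided by $L^{n-1}$, has the same limit.

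By (\ref{eq:siegel}) and the Borel-Cantelli lemma applied to the integer points of $\mathfrak a$, almost all $\Lambda$ satisfy $H(a(-t)\Lambda)\ll_\Lambda1+|t|$. Let $F$ be a face of $\Lambda$ with position $t$. Applying Lemma \ref{lem:visits} to the face $a(-t)F$ of $a(-t)\Lambda$, we get
\[
\ln\max_{x\in F}|x|=\max_it_i+O_\Lambda(\ln(2+|t|)).
\]
Since $|t|\leq(n-1)\max t_i$, the faces in the ball of radius $R$ are counted asymptotically by taking $L=\ln R$. Going back from the lattice to the cone changes norms by a bounded factor.

For almost all cones, the limit therefore holds simultaneously for $\cE=\cT$ and for all singletons. Since $c(\cT)<\infty$, Scheff\'e's lemma gives it for all $\cE$. \qed

\subsection{Large deviations}

Let $g_t=\diag(e^t,\dots,e^t,e^{-(n-1)t})$. Let $U_\delta$ be the set of matrices $I+\sum_{i<n}x_iE_{in}$ with $|x_i|\leq\delta$. Let $P_\delta$ be the set of $p\in G$ such that $p_{in}=0$ for $i<n$ and all the entries of $p-I$ are at most $\delta$ in absolute value. The elements of the sets $U_\delta$ commute, and the product $P_\delta U_\delta$ is a compact neighborhood of $I$ in which the decomposition $pu$ is unique. For $t\geq0$,
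\[
g_tP_\delta g_{-t}\subset P_\delta,\qquad g_{-t}U_\delta g_t=U_{\delta e^{-nt}}.
\]

\begin{lemma}\label{lem:deviation}
Let $0<\delta\leq1/(10n)$. There is a constant $K_\delta$ with the following property. Let $L\geq1$, let $E\subset\cL$ be open, and put $E'=P_\delta U_{2\delta e^{-nL}}E$. For $1\leq s\leq N$, the set of $\Lambda$ such that $g_{jL}\Lambda\in E$ for at least $s$ integers $j\in[0,N[$ has measure at most
\[
\binom Ns\Big(K_\delta\big(\mu(E')+e^{-\kappa_0L}\big)\Big)^{s/2}.
\]
\end{lemma}

\begin{proof}
Fix multiples $0\leq t_1<\dots<t_s$ of $L$, and let $Z$ be the set of $\Lambda$ such that $g_{t_i}\Lambda\in E$ for all $i$. It is enough to bound $\mu(Z)$. We compare the flow with a random walk.

Let $\chi$ be a smooth compactly supported probability density on $G$, positive on $P_\delta U_\delta P_\delta^{-1}$. Let $\Lambda_0,h_1,\dots,h_s$ be independent, $\Lambda_0$ with law $\mu$ and each $h_i$ with density $\chi$. Put $t_0=0$, $G_i=g_{t_i-t_{i-1}}$ and $\Lambda_i=h_iG_i\Lambda_{i-1}$. Each $\Lambda_i$ has law $\mu$. Let $\pi$ be the probability that $\Lambda_1,\dots,\Lambda_s$ all lie in $E'$.

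{\it Upper bound for $\pi$.} Put $Wf(\Lambda)=\int f(h\Lambda)\chi(h)\,dm(h)$ and $V_if=f\circ G_i$. The transition operator from $\Lambda_i$ to $\Lambda_{i+2}$ is $X_i=V_{i+1}WV_{i+2}W$. We have $\mathcal S(Wf)\ll_\delta\|f\|_2$, and the same holds for the adjoint of $W$. By (\ref{eq:mixing}), $X_i$ has norm $\ll_\delta e^{-\kappa_0L}$ on the functions of mean zero in $L^2(\mu)$. Hence $1_{E'}X_i1_{E'}$ has norm at most $\lambda=\mu(E')+O_\delta(e^{-\kappa_0L})$. We may assume $\lambda\leq1$. Keeping only the conditions with $i$ odd, we get
\[
\pi\leq\mu(E')\lambda^{\lceil s/2\rceil-1}\leq\lambda^{s/2}.
\]

{\it Lower bound for $\pi$.} Put $p_0=I$. Given $p_{i-1}\in P_\delta$, consider the event
\[
h_i\,(G_ip_{i-1}G_i^{-1})\in P_\delta U_\delta,
\]
and write this product as $p_iu_i$ when the event occurs. The conditional probability of the event is at least some $\sigma=\sigma(\delta)>0$. So the $s$ events all occur with probability at least $\sigma^s$, and they depend only on the $h_i$. When they occur, an induction gives
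\[
\Lambda_i=p_i\,g_{t_i}\prod_{j\leq i}(g_{-t_j}u_jg_{t_j})\,\Lambda_0.
\]
Put $\Lambda'=\prod_{j\leq s}(g_{-t_j}u_jg_{t_j})\Lambda_0$. Then
\[
\Lambda_i=p_i\prod_{j>i}(g_{t_i-t_j}u_j^{-1}g_{t_j-t_i})\,g_{t_i}\Lambda'\in P_\delta U_{2\delta e^{-nL}}\,g_{t_i}\Lambda',
\]
because $\sum_{k\geq1}e^{-nkL}\leq2e^{-nL}$. Given the $h_i$, the lattice $\Lambda'$ has law $\mu$. Therefore $\pi\geq\sigma^s\mu(Z)$, and $\mu(Z)\leq(\sigma^{-2}\lambda)^{s/2}$.
\end{proof}

\section{Convergence for almost all integer matrices}

\subsection{A general result}

In this section $\rho=T^{-\kappa_1}$, where $\kappa_1\in\,]0,1/(2n)]$ is the constant of Lemma \ref{lem:count} below.

\begin{theorem}\label{thm:transfer}
There exists $\kappa>0$, depending only on $n$, with the following property. For all open sets $E\subset\cL$ and all $\theta\in\,]0,1]$, the number of $\gamma\in\cA(T)$ having an orbit $Y$ with $\mu_Y(E)\geq\theta$ is
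\[
\ll T^\omega\Big(\frac{\mu(B_\rho E)+\rho^{1/4}}\theta\Big)^\kappa.
\]
The implied constant depends only on $n$.
\end{theorem}

\subsubsection{Auxiliary lemmas}

The first lemma is the classical way of counting by mixing (see \cite{EM}).

\begin{lemma}\label{lem:count}
If $\kappa_1$ is small enough, then for all $g\in G$ with $H(g\Z^n)\leq\rho^{-1/(2n)}$ and all compact sets $\Sigma\subset\{h\in G:\|h\|\geq T^{1/2}\}$,
\[
\card(g\Gamma g^{-1}\cap\Sigma)\ll m(B_\rho\Sigma B_\rho),\qquad\card(g\Gamma g^{-1}\cap B_\rho\Sigma B_\rho)\gg m(\Sigma).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth probability density supported in $B_\rho$ whose derivatives of order at most $d$ are $O(\rho^{-K})$, with $K=K(n)$. Transport it to a function $\Psi$ on $\cL$ by the injective map $u\mapsto ug\Z^n$. Then $\mu(\Psi)=1$, $\mathcal S(\Psi)\ll\rho^{-K}$, and
\[
\int\Psi(h\Lambda)\Psi(\Lambda)\,d\mu=\sum_{\gamma\in g\Gamma g^{-1}}\int\chi(hu\gamma^{-1})\chi(u)\,dm(u).
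\]
The term of index $\gamma$ is a probability density in $h$ supported in $B_\rho\gamma B_\rho$. By (\ref{eq:mixing}), for $\kappa_1$ small and $\|h\|\geq T^{1/2}/4$, the left side lies in $[1/2,2]$. Integrating over $B_\rho\Sigma B_\rho$ gives the first bound, and integrating over $\Sigma$ gives the second.
\end{proof}

We compute volumes in $G$ with the following coordinates. Write the rows of $h/T$ as
\[
w_1,\ \dots,\ w_{n-1},\ \sum_{i<n}y_iw_i+z,
\]
where $z$ is orthogonal to the $w_i$. The condition $\det h=1$ determines $z$ in terms of $w=(w_i)$. Its Euclidean norm is $T^{-n}/J$, where $J$ is the Euclidean norm of $w_1\wedge\dots\wedge w_{n-1}$. Up to a constant factor,
\begin{equation}\label{eq:haar}
dm=T^{n^2-n}\,dw\,dy.
\end{equation}

We say that a matrix with real eigenvalues is \emph{$\eta$-separated} if any two of its eigenvalues differ by at least $\eta T$.

\begin{lemma}\label{lem:separated}
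We have $\card\cA(T)\asymp T^\omega$. There exists $\beta_1>0$ such that for $\rho\leq\eta\leq1$, the number of $\gamma\in\cA(T)$ that are not $\eta$-separated is $\ll\eta^{\beta_1}T^\omega$.
\end{lemma}

\begin{proof}
We use the following consequence of the Remez inequality \cite{BG}. If $\Theta$ is a fixed nonconstant polynomial and $\mathcal B$ is a box containing the unit cube, then $\{|\Theta|\leq\eta\}\cap\mathcal B$ has measure $\ll\vol(\mathcal B)\,\eta^{1/\deg\Theta}$. We write $\disc$ for the discriminant of the characteristic polynomial. If $\gamma\in\cA(T)$ is not $\eta$-separated and $\|h-\gamma\|\ll\rho T$, then $|\disc(h/T)|\ll\eta$.

{\it Case $\cM=\M_n(\Z)$.} The upper bounds follow by placing a unit cube around each matrix. For the lower bound, take the matrices with $\gamma/T$ in a small fixed neighborhood of $\diag(1,\dots,n)/(2n)$ that are congruent modulo $2$ to a fixed matrix with irreducible characteristic polynomial over $\Z/2\Z$.

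{\it Case $\cM=\SL_n(\Z)$.} If $\|h\|\leq2T$, then $w$ is bounded, $|y|\ll1/J$, and for fixed $w$, $y$ lies in a set of measure $\ll1/J$. Now $J$ is the product of the distances from each $w_i$ to the span of the previous ones, and these spans have codimension at least $2$. Hence $J^{-3/2}$ is locally integrable. By (\ref{eq:haar}), the set $\{\|h\|\leq2T\}$ has volume $\ll T^\omega$, and its part where $J\leq\xi$ has volume $\ll\xi^{1/2}T^\omega$. Since $\Gamma$ is discrete, it has $\ll T^\omega$ elements of norm at most $T$. In particular it has $\ll\rho T^\omega$ elements of norm at most $T^{1/2}$, and we may discard them.

By Lemma \ref{lem:count}, the second assertion then reduces to bounding the volume of the set where $\|h\|\leq2T$ and $|\disc(h/T)|\ll\eta$. Let $\Theta(w,y)$ be the discriminant of the matrix obtained from $h/T$ by replacing $z$ with $0$. This polynomial is not constant, as the matrix $\diag(1,\dots,n-1,0)$ shows. Put $\xi=\eta^{1/(n\deg\Theta)}$. Where $J>\xi$ we have $|z|\ll\eta$, hence $|\Theta(w,y)|\ll\eta$, and $|y|\ll1/\xi$. So this part has volume $\ll\xi^{1-n}\eta^{1/\deg\Theta}T^\omega=\xi T^\omega$. The total volume is $\ll\xi^{1/2}T^\omega$.

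For the lower bound, let $\Sigma$ be the set of $h\in G$ with $h/T$ in a small fixed closed ball around $\diag(1,\dots,n-1,0)/(2n)$. By (\ref{eq:haar}), $m(\Sigma)\gg T^\omega$. So $B_\rho\Sigma B_\rho$ contains $\gg T^\omega$ elements of $\Gamma$. Each of them has real eigenvalues, $n-1$ of which exceed $1$. Its characteristic polynomial is irreducible, for otherwise it would have a monic integer factor with constant term $\pm1$ and all roots greater than $1$.
\end{proof}

The next lemma is a version of an argument of Margulis (see \cite{TW}).

\begin{lemma}\label{lem:descent}
There is a constant $K$ such that if $H(\Lambda)>K$, then $H(a(t)\Lambda)\leq H(\Lambda)/2$ for some $t\in\mathfrak a$ with $|t|\leq K$.
\end{lemma}

\begin{proof}
The vectors of $\Lambda$ of norm less than $\eps_0=(n!)^{-1/n}$ span a proper subspace $V$. Take a nonzero linear form vanishing on $V$, and let $i$ be the index of a coefficient of largest absolute value. On $V$ we have $|x|\leq n\max_{j\neq i}|x_j|$. Let $a(t)$ multiply the coordinates $j\neq i$ by $2n$, and the $i$-th by $(2n)^{1-n}$. It expands the vectors of $V$ by a factor at least $2$. The other vectors of $\Lambda$ are sent to vectors of norm at least $(2n)^{1-n}\eps_0$.
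\end{proof}

Let $\mathcal P$ be the finite set of pairs $(Y,D)=(Ag\Z^n,g\gamma g^{-1})$, where $\gamma\in\cA(T)$ is $\eta$-separated and $g\gamma g^{-1}$ is diagonal. Each pair is taken once. Put
\[
\nu=\sum_{(Y,D)\in\mathcal P}\vol_Y.
\]

\begin{lemma}\label{lem:spread}
If $\rho^{1/2}\leq\eta\leq1$, then for all open sets $E\subset\cL$,
\[
\nu(E)\ll\eta^{-n}T^\omega\big(\mu(B_\rho E)+\rho^{1/4}\big).
\]
\end{lemma}

\begin{proof}
Put $H_0=\rho^{-1/(2n)}$.

\textbf{Step 1.} \textit{If $H(\Lambda)\leq H_0$, then $\nu(B_\rho\Lambda)\ll\eta^{-n}T^\omega\rho^{n^2-1}$.}

Write $\Lambda=g\Z^n$. Suppose that $(Y,D)\in\mathcal P$ and $u\Lambda\in Y$ with $u\in B_\rho$. Then $h=u^{-1}Du$ belongs to $g\cM g^{-1}$, and $\|h-D\|\leq3\rho T$. Given $h$, there are at most $n!$ choices for $D$. Given $h$ and $D$, the matrix $u$ is determined up to left multiplication by $a(t)$ with $|t|\ll\rho$. So $Y$ is determined, and each $h$ contributes $\ll\rho^{n-1}$ to $\nu(B_\rho\Lambda)$. It remains to show that the number of possible $h$ is $\ll\eta^{-n}\rho^{n^2-n}T^\omega$.

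Suppose $\cM=\M_n(\Z)$. We can choose $g$ with $\|g\|\ll H_0^{n-1}$. Then $g\cM g^{-1}$ is a unimodular lattice of $\M_n(\R)$ with a fundamental domain of diameter $\ll H_0^{n^2}\leq\rho T$. The diagonal entries of $h$ are $O(T)$ and the others are $O(\rho T)$. So there are $\ll T^n(\rho T)^{n^2-n}$ choices.

Suppose $\cM=\SL_n(\Z)$. Since $\|D\|\geq\eta T/2$, we have $\|h\|\geq T^{1/2}$. By Lemma \ref{lem:count}, we must bound the volume of the set of $h\in G$ within $O(\rho T)$ of an $\eta$-separated diagonal matrix $D$ of norm at most $T$. At most one diagonal entry of $D$ is less than $\eta T/2$ in absolute value. By symmetry, we may assume that the first $n-1$ entries are not. In the coordinates (\ref{eq:haar}), $w$ lies in a set of measure $\ll\rho^{(n-1)^2}$. For fixed $w$, the first $n-1$ coordinates of the last row of $h/T$ are $O(\rho)$. They form an affine function of $y$ whose determinant is $\gg\eta^{n-1}$ in absolute value. So $y$ lies in a set of measure $\ll(\rho/\eta)^{n-1}$, and the volume is $\ll\eta^{1-n}\rho^{n^2-n}T^\omega$.

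\textbf{Step 2.} \textit{The part of bounded height.}

Let $E_1$ be an open or compact set, intersected with $\{H\leq H_0/2\}$. By Fubini's theorem and the symmetry of $B_\rho$,
\[
m(B_\rho)\,\nu(E_1)=\int_{E_1}\mu(B_\rho\Lambda')\,d\nu(\Lambda')=\int\nu(E_1\cap B_\rho\Lambda)\,d\mu(\Lambda).
\]
The last integrand vanishes unless $\Lambda\in B_\rho E_1$, and then $H(\Lambda)\leq H_0$. By Step 1,
\[
\nu(E_1)\ll\eta^{-n}T^\omega\mu(B_\rho E_1).
\]

\textbf{Step 3.} \textit{The cusp.}

As in \cite{DL}, we compare the cusp with the shell $Z=\{H_0/24\leq H\leq H_0/2\}$. By Step 2 and (\ref{eq:siegel}), $\nu(Z)\ll\eta^{-n}T^\omega\rho^{1/2}$.

Let $(Y,D)\in\mathcal P$ and $\Lambda\in Y$ with $H(\Lambda)>H_0/2$. By (\ref{eq:heightY}) and repeated use of Lemma \ref{lem:descent}, there is $t$ with $|t|\ll\ln T$ and $H(a(t)\Lambda)\leq H_0/8$. By continuity we may assume equality. Then $a(t')\Lambda\in Z$ whenever $|t'-t|\leq1$. Therefore, for a suitable constant $K$,
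\[
1_{\{H>H_0/2\}}(\Lambda)\ll\int_{|t|\leq K\ln T}1_Z(a(t)\Lambda)\,dt.
\]
Integrating against the $A$-invariant measure $\nu$ gives
\[
\nu(H>H_0/2)\ll(\ln T)^{n-1}\nu(Z)\ll\eta^{-n}T^\omega\rho^{1/4}.\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:transfer}}

Put $\xi=(\mu(B_\rho E)+\rho^{1/4})/\theta$. We may assume $\xi\leq1$. Let $\eta=\xi^{1/(4n^3+2n)}$, so that $\rho^{1/2}\leq\eta\leq1$. By Lemma \ref{lem:separated}, the matrices that are not $\eta$-separated contribute $\ll\eta^{\beta_1}T^\omega$.

For each of the other matrices $\gamma$ to be counted, choose $g_\gamma\in G$ such that $D=g_\gamma\gamma g_\gamma^{-1}$ is diagonal and $Y=Ag_\gamma\Z^n$ satisfies $\mu_Y(E)\geq\theta$. Multiplying $g_\gamma$ on the left by an element of $A$, we may assume that the columns of $g_\gamma^{-1}$ have the same norm $x$. Since the determinant is $1$, we have $x\gg1$.

Let $\lambda_1,\dots,\lambda_n$ be the diagonal entries of $D$. The spectral projector
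\[
\prod_{j\neq i}\frac{\gamma-\lambda_jI}{\lambda_i-\lambda_j}
\]
has norm at most $(2/\eta)^{n-1}$. It is the product of the $i$-th column of $g_\gamma^{-1}$ and the $i$-th row of $g_\gamma$. Hence $1\ll\|g_\gamma\|\ll\eta^{1-n}/x$, and so
\[
\|g_\gamma\|,\ \|g_\gamma^{-1}\|\ll\eta^{1-n}.
\]

Fix $(Y,D)\in\mathcal P$ and let $\mathcal G$ be the set of the $\gamma$ for which this pair was chosen. Consider the map
\[
(\gamma,t)\in\mathcal G\times\{|t|\leq1\}\longmapsto a(t)g_\gamma\Z^n\in Y.
\]
If $(\gamma,t)$ and $(\gamma',t')$ have the same image, then $a(t')g_{\gamma'}=a(t)g_\gamma\sigma$ with $\sigma\in\Gamma$ and $\|\sigma\|\ll\eta^{2-2n}$. We have $\gamma'=\sigma^{-1}\gamma\sigma$, so $(\gamma,t)$ and $\sigma$ determine $(\gamma',t')$. Hence the fibers of the map have $\ll\eta^{-2n^3}$ elements. Since the map locally sends $dt$ to $\vol_Y$, we obtain, when $\mathcal G$ is not empty,
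\[
\card\mathcal G\ll\eta^{-2n^3}\vol_Y(Y)\leq\eta^{-2n^3}\theta^{-1}\vol_Y(E).
\]
Summing over $\mathcal P$ and using Lemma \ref{lem:spread}, we find $\ll\eta^{-2n^3-n}\xi T^\omega=\xi^{1/2}T^\omega$ matrices. \qed

\subsection{Equidistribution of individual orbits}

For $L\geq1$, we put
\[
N(L)=\Big\lfloor\frac{\ln(1/\rho)}{2nL}\Big\rfloor.
\]
Then $g_tB_\rho g_{-t}\subset B_{\rho^{1/2}}$ for $0\leq t\leq N(L)L$.

\begin{proposition}\label{prop:equi}
Let $f$ be a bounded continuous real function on $\cL^\circ$ and let $\eps>0$. There exists $\delta_1>0$ such that the number of $\gamma\in\cA(T)$ having an orbit $Y$ with $|\mu_Y(f)-\mu(f)|>\eps$ is $\ll T^{\omega-\delta_1}$.
\end{proposition}

\begin{proof}
Suppose that probability measures carried by $\cL^\circ$ converge to $\mu$ against the functions of $C_c(\cL)$. By the portmanteau theorem, they converge weakly in $\cL$, hence in the subspace $\cL^\circ$. Since $C_c(\cL)$ is separable, it follows that the inequality $|\mu_Y(f)-\mu(f)|\leq\eps$ is implied by finitely many inequalities of the same kind for functions of $C_c(\cL)$. So we may assume that $f\in C_c(\cL)$, $|f|\leq1$ and $\eps\leq1$.

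Put $f_L=\frac1L\int_0^Lf\circ g_t\,dt$ and $E(L,x)=\{|f_L-\mu(f)|>x\}$. Choose $\delta\leq1/(10n)$ such that $|f(u\Lambda)-f(\Lambda)|\leq\eps/8$ for all $u\in P_\delta U_{2\delta}$ and all $\Lambda$. Take $E=E(L,\eps/4)$ in Lemma \ref{lem:deviation}. Then $E'\subset E(L,\eps/8)$, whose measure tends to $0$ as $L\to\infty$ by ergodicity. So we can fix $L$ such that
\[
\big(K_\delta(\mu(E')+e^{-\kappa_0L})\big)^{\eps/32}\leq1/(2e).
\]

Let $N=N(L)$ and $E^*=E(NL,\eps/2)$. Since $\mu_Y(f_{NL})=\mu_Y(f)$, an orbit with $|\mu_Y(f)-\mu(f)|>\eps$ satisfies $\mu_Y(E^*)\geq\eps/4$. By the uniform continuity of $f$, we have $B_\rho E^*\subset E(NL,3\eps/8)$. If $\Lambda$ is in the latter set, then $g_{jL}\Lambda\in E$ for at least $\eps N/16$ integers $j\in[0,N[$. By Lemma \ref{lem:deviation}, $\mu(B_\rho E^*)\leq e^{-N}$. As $N\gg\ln T$, Theorem \ref{thm:transfer} concludes the proof.
\end{proof}

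\begin{proposition}\label{prop:cusp}
Let $R_1=(\ln T)^{1/(2n^2+4)}$. There are constants $R_0,\kappa_2>0$ such that, for all $\gamma\in\cA(T)$ with $\ll T^\omega e^{-\kappa_2R_1}$ exceptions, every orbit $Y$ of $\gamma$ satisfies
\[
\int_{H>e^R}\ln^{n^2}(2H)\,d\mu_Y\ll\frac1{R^2}+\frac1{\ln T}
\]
for all $R\in[R_0,R_1]$ that are powers of $2$.
\end{proposition}

\begin{proof}
By (\ref{eq:heightY}) and a dyadic decomposition of $\ln H$, it is enough that
\begin{align}
\mu_Y(H>e^{R_1})&<(\ln T)^{-n^2-1},\label{eq:far}\\
\mu_Y(H>e^R)&<R^{-n^2-2}\quad\text{for all powers of $2$ in }[R_0,R_1].\label{eq:near}
\end{align}
By Theorem \ref{thm:transfer} and (\ref{eq:siegel}), inequality (\ref{eq:far}) fails for $\ll T^\omega e^{-\kappa R_1}$ matrices.

Fix $R\in[R_0,R_1]$. Put $L=R/\kappa_0$, $N=N(L)$, $\theta=R^{-n^2-2}/2$ and $s=\lceil\theta N\rceil$. Let $E^*$ be the set of $\Lambda$ such that $H(g_{jL}\Lambda)>e^R$ for at least $s$ integers $j\in[0,N[$. If $Y$ violates (\ref{eq:near}), then the mean number of such integers on $Y$ is at least $2\theta N$, so $\mu_Y(E^*)\geq\theta$.

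A lattice of $B_\rho E^*$ visits $E=\{H>e^R/2\}$ at least $s$ times. Apply Lemma \ref{lem:deviation} with $\delta=1/(10n)$. We have $E'\subset\{H>e^R/4\}$, so for some constant $K$,
\[
\mu(B_\rho E^*)\leq\Big(\frac{eN}s\Big)^s(Ke^{-R})^{s/2}\leq\Big(\frac{e\sqrt K}\theta e^{-R/2}\Big)^s\leq e^{-Rs/4},
\]
provided that $R_0$ is large enough. Moreover $Rs\gg\theta\ln T\gg(\ln T)^{1/2}$. By Theorem \ref{thm:transfer}, inequality (\ref{eq:near}) fails for this $R$ for $\ll T^\omega\exp(-\kappa_3\sqrt{\ln T})$ matrices, with $\kappa_3>0$. There are $\ll\ln\ln T$ values of $R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:periodic}}

Since $c$ is finite, there is a finite set $\mathcal F\subset\cT$ whose complement $\mathcal F'$ satisfies $c(\mathcal F')\leq\eps/4$. By (\ref{eq:period}), if $Y$ is the orbit attached to $C$,
\[
\cD(C)\leq\sum_{\tau\in\mathcal F}|\mu_Y(\Phi_\tau)-\mu(\Phi_\tau)|+|\mu_Y(\Phi_{\mathcal F'})-\mu(\Phi_{\mathcal F'})|+\frac\eps2.
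\]
The same holds for $\cD_0(C)$, with subsets of $\cT_0$. So it is enough to fix $\cE$ and $\eps'>0$, and to count the matrices having an orbit with
\[
|\mu_Y(\Phi_\cE)-\mu(\Phi_\cE)|>\eps'.
\]

If $\cE\subset\cT_0$, then $\Phi_\cE$ is bounded and continuous on $\cL^\circ$ by Lemmas \ref{lem:visits} and \ref{lem:continuous}. Proposition \ref{prop:equi} gives assertion 2.

In general, let $R\geq R_0$ be a fixed power of $2$ and let $K$ be an upper bound for $\Phi_\cT$ on $\{H\leq e^R\}$. The function $f=\min(\Phi_\cE,K)$ is bounded and continuous on $\cL^\circ$, and by Lemma \ref{lem:visits},
\[
0\leq\Phi_\cE-f\ll1_{\{H>e^R\}}\ln^{n^2}(2H).
\]
Choose $R$ large enough. Then $\mu(\Phi_\cE-f)\leq\eps'/3$ by (\ref{eq:siegel}). By Proposition \ref{prop:cusp}, $\mu_Y(\Phi_\cE-f)\leq\eps'/3$ for all orbits of all but $\ll T^\omega e^{-\kappa_2R_1}$ matrices. By Proposition \ref{prop:equi}, $|\mu_Y(f)-\mu(f)|\leq\eps'/3$ for all orbits of all but $\ll T^{\omega-\delta_1}$ matrices. Both exceptional numbers are $\ll T^\omega\exp(-(\ln T)^{1/(2n^2+5)})$, which proves assertion 1. \qed

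\begin{remark}
Since $\Phi_{\cT_0}$ is bounded, the statistics of vertices converge to $c$ along any sequence of averages of the measures $\mu_Y$ that converges to $\mu$. This applies to the packets of totally real cubic fields by \cite{ELMV}, and to the packets of prime degree by the preprint \cite{OA}.
\end{remark}

\section{Miscellaneous Questions}

\begin{enumerate}
\item Does assertion 1 of Theorem \ref{thm:periodic} hold with a power saving? In our proof, the loss comes from the exponent $n^2$ in Lemma \ref{lem:visits}.

\item Our method needs a family of matrices whose eigenvectors are spread out. Does Theorem \ref{thm:periodic} hold for the companion matrices of the polynomials of height at most $T$? For $n=2$, this concerns the periods of the roots of $x^2+px+q$.

\item In Theorem \ref{thm:periodic}, all matrices have the same weight. Does the conclusion remain valid when each matrix is weighted by its regulator?

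\item Arnold also considered the finite sails of the integer matrices with rational eigenvalues. Do they follow the law $c$, as conjectured in \cite{Ka06}?
\end{enumerate}

\end{document}
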